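# Private Information Retrieval with Noisy Side Information: A Corrected Formula, and the Effect of Long Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** ZivariFard and Chou stated a formula for the optimal download cost of private information retrieval (PIR) with private noisy side information, assuming queries of negligible length. We prove a stronger converse, which shows that their formula is not achievable in general. For erasure side information, with non-colluding servers or with packet erasures, we determine exactly when the formula holds. In these cases we also find the true optimum whenever some file has no side information.

We then allow long queries that depend on the erasure positions. This gives the cache-aided PIR problem left open by Wei, Banawan and Ulukus. We solve it exactly for linear protocols, and within a factor $1+\frac1{(N-1)K}$ for arbitrary protocols with $N\ge2$ servers and $K$ files.

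## 1. Model and previous results

We use the model of [1]. Each of $N$ servers stores $X=(X_1,\dots,X_K)$, where the $K\ge2$ files are independent and uniform on $\mathcal X^n$. Logarithms are to base $|\mathcal X|$.

A public list of discrete memoryless channels $W_1,\dots,W_K$, with repetitions allowed, is assigned to the files by a secret permutation $M$. The client holds the channel outputs $Y$. Let $h(W)$ be the conditional entropy of a uniform input of $W$ given its output, and put $h_k=h(W_k)$. We assume $h_1\ge\dots\ge h_K$ and $h_1>0$. Call $W_k$ *intermediate* if $0<h_k<h_1$.

The client wants a file $X_z$ that it does not already know. It sends queries $Q_1,\dots,Q_N$, which are random functions of $(z,M,Y)$. Server $j$ returns a function $A_j$ of $(Q_j,X)$, whose length is determined by $Q_j$. There are two requirements.

- **Correctness.** For every $(z,M)$, the client recovers $X_z$ with probability tending to 1.
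- **Privacy.** For every set $\mathcal T$ of $T$ servers, the law of $(Q_{\mathcal T},X)$ does not depend on $(z,M)$.

The cost $R$ is the expected total answer length divided by $n$. Queries are *short* if their length is $o(n)$. Let $C$ be the optimal asymptotic cost with short queries, and write
$$\rho=T/N,\qquad \lambda=1-\rho .$$

**Short queries.** The main theorem of [1] asserts that $C=F$, where
$$F=\sum_{k=1}^K\rho^{k-1}h_k .$$
This value had been established without side information [2], for files that are either fully known or unknown [3], and for known prefixes when $T=1$ [4].

**Long queries.** The paper [1] sets long queries aside as a different problem. Suppose $T=1$ and every $W_k$ erases with probability $\epsilon$, and put $p=1-\epsilon$. Allow queries of any length that depend on $z$, the erased positions and private randomness, but not on symbol values. Let $C_{\rm pos}$ be the optimal cost. Let $C_{\rm lin}$ be the optimal cost when $\mathcal X$ is a field and the answers are linear in $X$.

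This is the problem of Wei, Banawan and Ulukus [5], except that they fix the number of known symbols. Our proofs cover both versions. For $1\le s\le K$ put
$$a_s=\sum_{k=s}^K\binom Kk(N-1)^{k-s},\quad d_s=\sum_{k=s}^K\binom{K-1}{k-1}(N-1)^{k-s},\quad c_s=\binom{K-2}{s-2},$$
with $c_1=0$ and $0^0=1$. Let $\bar D(p)$ be the piecewise linear function through the *corners*
$$(p,D)=\Big(\frac{c_s}{c_s+Nd_s},\ \frac{Na_s}{c_s+Nd_s}\Big),\qquad s=1,\dots,K,$$
followed by $(1,0)$.

The cost $\bar D$ is achievable [5, Theorem 1]. The converse of [5] matches it on the first segment and the last two. Elsewhere a gap remains, which approaches $1/6$ in the worst case, $N=2$ and $K\to\infty$. We know of no later improvement of the converses of [1] or [5].

## 2. New results

Let $J\subseteq[K]$ contain each index independently with probability $\lambda$. With $\max\emptyset=0$,
$$F=\tfrac1\lambda\,\mathbb E\max_{k\in J}h_k. \tag{1}$$
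Our short-query protocol needs the following hypothesis. The converses do not.

**(H)** Either $T=1$ and $\mathcal X$ is a finite field, or all channels are erasure channels and $\mathcal X=\mathbb F^{N^K}$ for a sufficiently large finite field $\mathbb F$ (packet erasures).

Take independent uniform symbols $\xi_k$, $k\in J$. Let $\sigma_J$ be the conditional entropy of $\sum_{k\in J}\xi_k$ given their outputs through the $W_k$. For erasure probabilities $\epsilon_k$ we have $h_k=\epsilon_k$ and $\sigma_J=1-\prod_{k\in J}(1-\epsilon_k)$.

**Theorem 1 (short queries).** Let $T<N$.

**(a)** Always $C\ge F$. Under (H),
$$C\le\tfrac1\lambda\,\mathbb E\min\{h_1,\sigma_J\}. \tag{2}$$
Hence, under (H), $C=F$ if at most one of $W_1,\dots,W_K$ is intermediate.

**(b)** For erasure channels over any alphabet,
$$C\ge\frac{\epsilon_1}{\lambda}\Big(1-\prod_{k=1}^K\big(1-\lambda\epsilon_k/\epsilon_1\big)\Big). \tag{3}$$
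Under (H), $C=F$ **if and only if** at most one of $W_1,\dots,W_K$ is intermediate. Under (H), if $\epsilon_1=1$, then
$$\boxed{\,C=\frac{N}{N-T}\Big(1-\prod_{k=1}^K\Big(1-\frac{N-T}{N}\,\epsilon_k\Big)\Big).} \tag{4}$$

**(c)** For binary symmetric channels, $C>F$ whenever two files share an intermediate crossover probability.

For example, take binary files, $N=2$, $T=1$ and erasure probabilities $(1,\frac12,\frac12)$. Then $F=22/16$, but $C=23/16$. With $\epsilon_1=1$ and $\epsilon_2=\dots=\epsilon_K=K^{-1/2}$, the ratio of (4) to $F$ tends to $N/(N-T)$ as $K\to\infty$.

The error in [1] is in the achievability proof. Each level of that protocol runs a PIR scheme that delivers one bin index, but the decoder uses the bin indices of several files. In the example it would recover all three files, whose conditional entropy is $2n$, from $11n/8$ bits.

**Theorem 2 (long queries).** Let $T=1$, $N\ge1$ and $0<\epsilon\le1$.

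**(a)** $C_{\rm lin}=\bar D(p)$ over every finite field.

**(b)** With $t=(K-1)(1/\epsilon-1/N)$,
$$C_{\rm pos}\ \ge\ K\epsilon\max_{s\in\{1,2,\dots\}}\frac{2s-t}{s(s+1)}\ \ge\ \frac{K\epsilon}{t+1}. \tag{5}$$
For $N=1$, $C_{\rm pos}=\bar D(p)$. For $N\ge2$,
$$C_{\rm pos}\le\bar D(p)\le\Big(1+\frac1{(N-1)K}\Big)C_{\rm pos}.$$

Thus the gap in [5] vanishes as $K\to\infty$. Long queries can also help by an unbounded factor. For $N=1$ and $\epsilon<1$, short queries cost at least $K\epsilon$, whereas $C_{\rm pos}\to\max\{\epsilon,\epsilon^2/(1-\epsilon)\}$.

## 3. Short queries: the converses

We evaluate a protocol on channels other than the given ones, and then use concavity in the noise level.

Put $B_j=(Q_j,A_j)$ and $B=(B_1,\dots,B_N)$. For a tuple of channels $V=(V_1,\dots,V_K)$, obtain $Y^V$ by passing each $X_k$ through $V_k$ with fresh, independent noise. Define
$$\phi(V)=\frac1{\rho n}\ \operatorname*{avg}_{|\mathcal T|=T}H(B_{\mathcal T}\mid Y^V).$$
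By privacy, $\phi(V)$ does not depend on $(z,M)$. Since queries are short,
$$0\le\phi(V)\le\frac1n\sum_jH(B_j)\le R+o(1).$$

Call $V$ *admissible* if, for some permutation $M$, each $W_{M(k)}$ is a degraded version of $V_k$. Let $V^z$ be $V$ with $V_z$ replaced by the noiseless channel. If $V$ is admissible, so is $V^z$.

The first lemma adapts the induction step of Sun and Jafar [2].

**Lemma 1.** For admissible $V$ and every $z$,
$$\phi(V)\ge h(V_z)+\rho\,\phi(V^z)-o(1).$$

*Proof.* This is trivial if $h(V_z)=0$. Otherwise run the protocol with demand $z$ and a permutation $M$ witnessing admissibility.

We use Marton's inequality [6]: any law $\nu$ can be coupled with a product law $\mu$ on $n'$ coordinates so that the expected Hamming distance is at most $\sqrt{n'D(\nu\|\mu)/2}$, with divergence in nats.

For each $(x,q)$, apply this to $\nu=P_{Y|X=x,Q=q}$ and $\mu=P_{Y|X=x}$. The average divergence is $I(Y;Q\mid X)\le H(Q)=o(n)$. We obtain $Y'$, distributed as fresh outputs of the channels $W_{M(k)}$, at expected distance $o(n)$ from $Y$. Hence $H(Y\mid Y')=o(n)$.

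Degradation and Fano's inequality now give
$$H(X_z\mid B,Y^V)\le H(X_z\mid B,Y')\le H(X_z\mid B,Y)+H(Y\mid Y')=o(n).$$
By Han's inequality, $n\phi(V)\ge H(B\mid Y^V)$. Finally,
$$H(B\mid Y^V)=I(B;X_z\mid Y^V)+H(B\mid Y^V,X_z)\ge nh(V_z)-o(n)+\rho n\,\phi(V^z).\qquad\blacksquare$$

Iterating Lemma 1 from $V=(W_1,\dots,W_K)$ with $z=1,\dots,K$ gives $C\ge F$. This part also holds for $T=N$.

**Lemma 2.** Fix all channels except $V_k$.

1. If $V_k$ erases with probability $x$, then $\phi$ is concave in $x$.
2. If $V_k$ is binary symmetric with crossover probability $(1-e^{-2\tau})/2$, then $\phi$ is concave in $\tau>0$.

*Proof.* Fix $\mathcal T$, and let $Y_-$ be the fresh outputs for the other files.

For part 1, the set function
$$S\mapsto H(B_{\mathcal T}\mid Y_-,X_{k,S})=H(B_{\mathcal T},X_{k,S}\mid Y_-)-|S|$$
is submodular. We average it over a set $S$ containing each position independently with probability $1-x$. The second derivative in $x$ is a sum of expected mixed second differences, and each of these is nonpositive.

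For part 2, write
$$H(B_{\mathcal T}\mid Y_-,Y^V_k)=H(B_{\mathcal T}\mid Y_-)+H(Y^V_k\mid B_{\mathcal T},Y_-)-n.$$
It suffices to show that $H(\mu_\tau)$ is concave when $\mu_\tau$ evolves from an arbitrary law on $\{0,1\}^n$ by flipping each bit at rate 1. Let $\mu^{\oplus i}$ be $\mu$ with bit $i$ flipped. From $\dot\mu_\tau=\sum_i(\mu_\tau^{\oplus i}-\mu_\tau)$ we get
$$\frac{d}{d\tau}H(\mu_\tau)=\sum_iD(\mu_\tau\|\mu_\tau^{\oplus i}).$$
Flips commute with the noise, so each term is nonincreasing by data processing. ∎

**Proof of (3).** Identify erasure channels with their erasure probabilities, and put
$$\psi_k(x)=\phi(0,\dots,0,x,\epsilon_{k+1},\dots,\epsilon_K).$$
Write $\phi_k=\psi_k(\epsilon_k)$ and $\phi_{K+1}=\phi(0,\dots,0)$, so that $\psi_k(0)=\phi_{k+1}$.

The tuple defining $\psi_k(x)$ is admissible for every $x\le\epsilon_1$, by exchanging the channels of files 1 and $k$. This is where privacy of $M$ is essential. Lemma 1 gives
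$$\psi_k(\epsilon_1)\ge\epsilon_1+\rho\phi_{k+1}-o(1).$$
With $\theta_k=\epsilon_k/\epsilon_1$, Lemma 2 gives
$$\phi_k\ge(1-\theta_k)\psi_k(0)+\theta_k\psi_k(\epsilon_1)\ge\epsilon_k+(1-\lambda\theta_k)\phi_{k+1}-o(1).$$
Equivalently,
$$\frac{\epsilon_1}\lambda-\phi_k\le(1-\lambda\theta_k)\Big(\frac{\epsilon_1}\lambda-\phi_{k+1}\Big)+o(1).$$
Iterating, and using $\phi_{K+1}\ge0$ and $\phi_1\le R+o(1)$, proves (3). ∎

The right side of (3) equals $\frac{\epsilon_1}\lambda\mathbb E\big[1-\prod_{k\in J}(1-\theta_k)\big]$. The bracket is at least $\max_{k\in J}\theta_k$. The inequality is strict when $J$ consists of two intermediate indices, and every such $J$ has positive probability. By (1), two intermediate channels therefore force $C>F$.

**Proof of Theorem 1(c).** Parametrize the channels by $\tau$ as in Lemma 2, and write $h(\tau)$ for the conditional entropy. Suppose $W_k=W_{k+1}$ is intermediate, with parameter $\tau_0$.

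Let $\psi(\tau)$ be the value of $\phi$ when files $1,\dots,k-1$ are noiseless, file $k$ has parameter $\tau$, and the later files keep their channels. As before, this tuple is admissible for $\tau$ near $\tau_0$. Put $F_k=\sum_{i\ge k}\rho^{i-k}h_i$.

Iterate Lemma 1 in the orders $k,k+1,k+2,\dots$ and $k+1,k,k+2,\dots$ respectively:
$$\psi(\tau_0+\delta)\ge F_k+[h(\tau_0+\delta)-h(\tau_0)]-o(1),$$
$$\psi(\tau_0-\delta)\ge F_k-\rho\,[h(\tau_0)-h(\tau_0-\delta)]-o(1).$$
By concavity,
$$\psi(\tau_0)\ge F_k+\tfrac12\lambda h'(\tau_0)\delta-O(\delta^2)-o(1).$$
Since $h'(\tau_0)>0$, a small fixed $\delta$ gives $\liminf_n\psi(\tau_0)>F_k$. Lemma 1 also gives
$$R\ge\sum_{i<k}\rho^{i-1}h_i+\rho^{k-1}\psi(\tau_0)-o(1),$$
so $C>F$. ∎

## 4. Short queries: the protocol

We compress the answers of a Sun–Jafar scheme, extending the redundancy removal of [3].

Let $L=N^K$. We use the following result of [2]; see also [3, §4.1]. For files in $\mathbb F^L$, with $\mathbb F$ sufficiently large, there is a linear, zero-error, $T$-private scheme in which each server returns exactly
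$$n_J=(N-T)^{|J|-1}T^{K-|J|}$$
symbols of type $J$, for each nonempty $J\subseteq[K]$. A symbol of type $J$ depends only on the files in $J$. For $T=1$, any field works, and such a symbol can be taken to be the sum of one coordinate from each file in $J$.

View each file as an $L\times m$ matrix over $\mathbb F$. In the first case of (H), $\mathbb F=\mathcal X$ and $m=n/L$. In the second case, $m=n$ and the columns are the packets. The client sends one set of Sun–Jafar queries, and the servers apply them to every column. The queries have constant length and do not depend on $(M,Y)$, so the protocol is private. Each server now holds $n_J$ answer rows of type $J$.

Fix $\delta>0$. By linear Slepian–Wolf coding, there is a linear map $G:\mathbb F^m\to\mathbb F^{\lceil m(h_1+\delta)\rceil}$ such that, for each of the channels, a file row can be recovered with high probability from its image and its side information. The Sun–Jafar scheme is linear, so the $G$-images of all answer rows determine the $G$-images of the rows of $X_z$. It therefore suffices to convey these images.

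Label the files by their channels and put $\kappa_J=\min\{h_1,\sigma_J\}$. With high probability, the client can confine the $G$-image of a type-$J$ row to a list of size $|\mathbb F|^{m(\kappa_J+2\delta)}$:

- The bound with $h_1$ follows from the size of the range of $G$.
- In the first case of (H), the bound with $\sigma_J$ follows from conditional typicality.
- In the second case, it holds because the row is known in every column where no file of $J$ is erased.

The product of these list-size bounds at one server does not depend on $M$, because $n_J$ depends only on $|J|$. Each server sends a hash of its concatenated images, of length
$$\Big\lceil m\sum_Jn_J(\kappa_J+2\delta)+m\delta\Big\rceil$$
field symbols. A random hash identifies the correct element of the product list with probability tending to 1. There are finitely many pairs $(z,M)$, so one fixed hash works for all of them.

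As $\delta\to0$, the cost tends to
$$\frac NL\sum_{J\neq\emptyset}n_J\kappa_J=\frac1\lambda\sum_J\lambda^{|J|}\rho^{K-|J|}\kappa_J .$$
This proves (2).

If at most one channel is intermediate, then $\kappa_J\le\max_{k\in J}h_k$ for every $J$, so $C=F$ by (1). For erasure channels with $\epsilon_1=1$, both (2) and (3) equal (4). This completes the proof of Theorem 1. ∎

## 5. Long queries: a rank inequality

From now on $T=1$, so $\lambda=1-1/N$.

Let $E=[K]\times[n]$ index the stored symbols. Let $E_k$ be the positions of file $k$, and put $E_U=\bigcup_{k\in U}E_k$. Condition on the demand $z$, the queries and the erased set $\Omega\subseteq E$. Then $X$ is still uniform, and the answers $A=(A_1,\dots,A_N)$ are fixed functions of it. For $S\subseteq E$ put
$$f_j(S)=H(A_j\mid X_{E\setminus S}),\qquad g(S)=H(A\mid X_{E\setminus S}).$$
These functions are nondecreasing and submodular, and they grow by at most 1 per added element. Also $g\le\sum_jf_j$. The difference $g(S)-f_j(S)=H(A\mid A_j,X_{E\setminus S})$ is nondecreasing in $S$.

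Put
$$\Delta=g(\Omega)-g(\Omega\setminus E_z)=I(A;X_z\mid X_{E\setminus\Omega}).$$
By Fano's inequality, $\epsilon':=\mathbb E\Delta/n$ tends to $\epsilon$. The expectation includes a uniform choice of $z$.

For each integer $m\ge0$ and each $U\subseteq[K]$, we define a rank $r^j_m(U)$ in one of two ways.

**General ranks.** Put
$$r^j_m(U)=\min_{S\subseteq E_U}\big[mf_j(S)+|E_U\setminus S|\big].$$
This is the Edmonds–Nash-Williams matroid union formula, applied to $f_j$.

**Linear ranks.** Suppose $A_j=G_jX$. Pass to an extension field $\mathbb K$ containing distinct elements $x_1,\dots,x_K$. Let $\Lambda$ be the diagonal operator on $\mathbb K^E$ that multiplies the coordinates in $E_k$ by $x_k$. For a matrix $G$, let $\operatorname{rk}_m(G,S)$ be the rank of the map
$$v\mapsto(Gv,G\Lambda v,\dots,G\Lambda^{m-1}v),\qquad v\in\mathbb K^S.$$
This is an observability rank in the sense of linear systems theory. Put $r_m^j(U)=\operatorname{rk}_m(G_j,E_U)$.

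In both cases $r^j_0=0$, $r^j_m([K])\le mf_j(E)$, and $r^j_m(U)$ depends only on the query to server $j$.

**Lemma 3.** For either definition, any $U\not\ni z$, any $m\ge1$ and any server $l$,
$$\sum_{j=1}^N\sum_{i=1}^m\big[r^j_i(U\cup\{z\})-r^j_{i-1}(U)\big]\ge m\Delta+r^l_m(U)-|E_U\setminus\Omega|.$$

*Proof.* Let $\Omega_U=\Omega\cap E_U$. Define $r_i^*$ like $r_i^j(U)$, but using the joint answer $A$ and the ground set $\Omega_U$.

Replacing $A$ by $A_l$ cannot increase either rank. Adding one position increases either rank by at most 1. Hence $r_m^*\ge r^l_m(U)-|E_U\setminus\Omega|$. By telescoping, it suffices to prove
$$\sum_j\big[r^j_i(U\cup\{z\})-r^j_{i-1}(U)\big]\ge\Delta+r_i^*-r_{i-1}^*. \tag{6}$$

*General ranks.* Define
$$\chi_j(S)=(i-1)f_j(S)+|E_U\setminus S|\quad(S\subseteq E_U),$$
$$\chi(S)=(i-1)g(S)+|\Omega_U\setminus S|\quad(S\subseteq\Omega_U).$$
Their minima are $r^j_{i-1}(U)$ and $r^*_{i-1}$.

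Let $S_j$ attain $r^j_i(U\cup\{z\})$. Put $P_j=S_j\cap E_U$ and $\delta_j=\chi_j(P_j)-\min\chi_j$. We have $f_j(S_j)\ge f_j(P_j)$ and $f_j(S_j)+|E_z\setminus S_j|\ge f_j(P_j\cup E_z)$. Therefore
$$r^j_i(U\cup\{z\})-r^j_{i-1}(U)\ge\delta_j+f_j(P_j\cup E_z). \tag{7}$$

For every $S\subseteq\Omega_U$,
$$\chi(S\cap P_j)-\chi(S)\le\chi_j(S\cap P_j)-\chi_j(S)\le\chi_j(P_j)-\chi_j(S\cup P_j)\le\delta_j.$$
The first step uses monotonicity of $g-f_j$, and the second uses submodularity.

Start from a minimizer of $\chi$ and intersect it successively with $P_1,\dots,P_N$. This gives a set $P\subseteq\Omega_U\cap\bigcap_jP_j$ with $\chi(P)\le r^*_{i-1}+\sum_j\delta_j$. Since $P\subseteq\Omega\setminus E_z$, monotonicity and submodularity give
$$\sum_jf_j(P_j\cup E_z)\ge g(P\cup E_z)\ge\Delta+g(P).$$
Summing (7), the left side of (6) is at least $\Delta+\chi(P)+g(P)-r^*_{i-1}$. Since $\chi(P)+g(P)\ge r_i^*$, this proves (6).

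*Linear ranks.* For $S$ disjoint from $E_z$, put
$$\mathcal K(G,S)=\{v\in\mathbb K^S:\ G\Lambda^e(\Lambda-x_z)v=0\text{ for }0\le e<i-1\}.$$
The operator $\Lambda-x_z$ is invertible on $\mathbb K^S$ and zero on $\mathbb K^{E_z}$. The polynomials $x^e(x-x_z)$, $0\le e<i-1$, together with 1, form a basis of the polynomials of degree below $i$. Consequently
$$\operatorname{rk}_i(G,S)-\operatorname{rk}_{i-1}(G,S)=\dim G\,\mathcal K(G,S),$$
$$\operatorname{rk}_i(G,S\cup E_z)-\operatorname{rk}_{i-1}(G,S)=\dim G\big(\mathcal K(G,S)+\mathbb K^{E_z}\big).$$

Now let $G$ stack all the $G_j$, and put $\mathcal K^*=\mathcal K(G,\Omega_U)$. Then $\mathcal K^*\subseteq\mathcal K(G_j,E_U)$ for every $j$. So the left side of (6) is at least
$$\sum_j\dim G_j(\mathcal K^*+\mathbb K^{E_z})\ge\dim G(\mathcal K^*+\mathbb K^{E_z})\ge\Delta+\dim G\mathcal K^*.$$
The last step holds because $g(S)=\dim G\mathbb K^S$ and $\mathcal K^*\subseteq\mathbb K^{\Omega\setminus E_z}$. Since $\dim G\mathcal K^*=r_i^*-r_{i-1}^*$, this proves (6). ∎

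Define the averaged ranks
$$r_m(u)=\frac1n\sum_j\operatorname*{avg}_{|U|=u}\mathbb E\,r^j_m(U).$$
By privacy, these expectations do not depend on the demand. Average Lemma 3 over the queries, $\Omega$, $l$, and all pairs $(U,z)$ with $|U|=u$ and $z\notin U$. For $0\le u<K$ we get
$$\sum_{i=1}^m\big[r_i(u+1)-r_{i-1}(u)\big]-\frac1Nr_m(u)\ge m\epsilon'-up. \tag{8}$$

## 6. Proof of Theorem 2

### 6.1 Achievability and corner identities

We recall the linear scheme of [5], which also works for $N=1$. At corner $s$, a block has $c_s+Nd_s$ symbols per file, of which $c_s$ are known. For each $J$ with $|J|\ge s$, every server returns $(N-1)^{|J|-s}$ sums of one symbol from each file in $J$. No symbol is used twice at one server.

A sum involving file $z$ contains a fresh unknown symbol of that file. The rest of the sum consists of known symbols if $|J|=s$, and is a sum returned by another server if $|J|>s$. Intermediate values of $p$ are handled by splitting the files between two corners.

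With independent erasures, the client lists the positions of each file with the known ones first, ordering each group at random. It treats the first $(p-\delta)_+n$ positions as known, which is correct with high probability. The lists are independent uniform permutations, so privacy is exact. Letting $\delta\to0$ achieves $\bar D(p)$.

On the last segment $\bar D=\epsilon$, which is trivially optimal. It remains to treat the segment between corners $s$ and $s+1$, for $1\le s<K$.

For a function $\eta$ on $\{0,\dots,K-1\}$ and $1\le k\le K$, define
$$\gamma_\eta(k)=k\eta(k-1)-(N-1)(K-k)\eta(k),$$
where the second term is absent for $k=K$. Put $b_v=\binom{K-1}{v-1}$. Telescoping gives
$$\sum_{k=v}^K\binom Kk(N-1)^{k-v}\gamma_\eta(k)=Kb_v\,\eta(v-1). \tag{9}$$
We also have
$$Nd_v-(N-1)a_v=b_v,\qquad (K-1)c_v=(v-1)b_v,\qquad Kd_v\ge va_v. \tag{10}$$
The first identity is (9) with $\eta\equiv1$, and the other two relations follow from the definitions. At corner $v$, the triple $(\epsilon,p,\bar D)$ is proportional to $(Nd_v,c_v,Na_v)$.

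### 6.2 Arbitrary protocols

Use the general ranks. Put $S_m(u)=\sum_{i=1}^mr_i(u)$, with $S_m=0$ for $m\le0$. Inequality (8) becomes
$$S_m(u+1)\ge m\epsilon'-up+\tfrac1NS_m(u)+\lambda S_{m-1}(u),$$
and this also holds trivially for $m\le0$. Induction on $u$, starting from $S_m(0)=0$, gives
$$S_m(u)\ge um\epsilon'-\binom u2(p+\lambda\epsilon').$$
We have $S_s(K)\le\binom{s+1}2R$ and $t=(K-1)(p/\epsilon+\lambda)$. Letting $n\to\infty$ proves the first inequality of (5). The second follows by choosing $s$ with $s-1\le t\le s$, because $(2s-t)/(s(s+1))$ is the chord of the convex function $1/(t+1)$ on that interval.

If $N=1$, corner $v$ has $t=v-1$ and $\bar D=K\epsilon/v$. The bound with index $s$ is affine in $p$ and passes through corners $s$ and $s+1$. Hence $C_{\rm pos}=\bar D$.

If $N\ge2$, then (10) shows that both corners $s$ and $s+1$ satisfy
$$(K-1)p\le s(\epsilon-\lambda\bar D),\qquad s\bar D\le K\epsilon.$$
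These inequalities are linear, so they hold on the whole segment. Eliminating $s$ gives $\bar D\le K\epsilon/(t+\lambda)$. Since $t+\lambda\ge K\lambda$, (5) yields
$$\frac{\bar D}{C_{\rm pos}}\le\frac{t+1}{t+\lambda}\le1+\frac1{(N-1)K}.$$
This proves Theorem 2(b).

### 6.3 Linear protocols

**Lemma 4.** Let $G$ be any matrix with columns indexed by $E$, and put $e_m=\operatorname{rk}_m(G,E)$. The sequence $e_m$ is nondecreasing and concave, and is constant for $m\ge K$. Moreover,
$$\sum_{z=1}^K\operatorname{rk}_m(G,E\setminus E_z)\ge(K-1)e_m+m(e_{m+1}-e_m).$$

*Proof.* Let $\mathcal N_m=\{v:G\Lambda^iv=0\text{ for }0\le i<m\}$, so that $e_m=|E|-\dim\mathcal N_m$. The operator $\Lambda$ induces an injection $\mathcal N_m/\mathcal N_{m+1}\to\mathcal N_{m-1}/\mathcal N_m$, which gives concavity. Its minimal polynomial has degree $K$, which gives constancy for $m\ge K$.

Let $P$ be a complement of $\mathcal N_{m+1}$ in $\mathcal N_m$. For nonzero $v\in P$ and $1\le i\le m$, we have $\Lambda^iv\in\mathcal N_{m-i}\setminus\mathcal N_{m-i+1}$. Therefore the sum
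$$\mathcal N_m+\Lambda P+\dots+\Lambda^mP$$
is direct and has dimension $\dim\mathcal N_m+m(e_{m+1}-e_m)$.

Let $\pi_z$ be the projection onto $\mathbb K^{E_z}$. The space $\bigoplus_z\pi_z\mathcal N_m$ is $\Lambda$-invariant and contains $\mathcal N_m$, so it contains the sum above. Hence
$$\sum_z\dim\pi_z\mathcal N_m\ge|E|-e_m+m(e_{m+1}-e_m).$$
By rank–nullity, $\operatorname{rk}_m(G,E\setminus E_z)=e_m-|E_z|+\dim\pi_z\mathcal N_m$. Summing over $z$ finishes the proof. ∎

Now use the linear ranks. By Lemma 4, there are $w_1,\dots,w_K\ge0$ with
$$r_m(K)=\sum_kw_k\min(m,k),\qquad\sum_kw_k=r_1(K)\le R.$$
The inequality of Lemma 4 then reads
$$r_m(K-1)\ge\sum_kw_k\Big[\frac kK\min(m,k-1)+\frac{K-k}K\min(m,k)\Big],$$
as one checks separately for $k\le m$ and $k>m$.

Substitute these expressions into (8) with $u=K-1$. This is legitimate because every $r_i(K-1)$ has a negative coefficient there. Use
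$$\sum_{i=1}^m[\min(i,k)-\min(i-1,k-1)]=m,\qquad\sum_{i=1}^m[\min(i,k)-\min(i-1,k)]=\min(m,k).$$
Writing $\eta(i)=(m-i)_+$, so that $\min(m,i)=\eta(0)-\eta(i)$, we obtain
$$\eta(0)\epsilon'-\big(\eta(0)-\eta(1)\big)(K-1)p\le\sum_kw_k\Big[\lambda\eta(0)+\frac{\gamma_\eta(k)}{NK}\Big]. \tag{11}$$
Dividing by $m$ and letting $m\to\infty$ gives (11) for $\eta\equiv1$. The inequality is linear in $\eta$. It therefore holds for every nonnegative, nonincreasing, convex $\eta$ on $\{0,\dots,K-1\}$.

**Choice of $\eta$.** Put
$$\eta^*(i)=\int_0^1(1-x)^i\big(1+(N-1)x\big)^{K-1-i}dx.$$
This function is positive, decreasing and convex, since it is a mixture of geometric sequences with ratios in $(0,1)$. Integrating the derivative of $(1-x)^k(1+(N-1)x)^{K-k}$ over $[0,1]$ shows that $\gamma_{\eta^*}(k)=1$ for $1\le k\le K$.

Fix $1\le s<K$. Let $\tilde\eta$ be the affine function that agrees with $\eta^*$ at $s-1$ and $s$, and let $-\ell<0$ be its slope. Define $\eta=\tilde\eta$ for $i\le s$ and $\eta=\eta^*$ for $i\ge s-1$. Then $\eta$ is allowed in (11), and $\gamma_\eta(k)=1$ for $k\ge s$.

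For $k\le s$ we have $\gamma_\eta(k)=\gamma_{\tilde\eta}(k)$. This is a concave quadratic in $k$, with leading coefficient $-N\ell$. It equals 1 at $s$. It is at least 1 at $s+1$, because $\tilde\eta\le\eta^*$ with equality at $s$. By concavity it is at most 1 for $k\le s$.

Thus $\gamma_\eta\le1$ everywhere, and (11) gives
$$\eta(0)\epsilon-\ell(K-1)p\le\Big(\lambda\eta(0)+\frac1{NK}\Big)C_{\rm lin}. \tag{12}$$

**Tightness.** For $v\in\{s,s+1\}$, identity (9) gives $a_v=Kb_v\big(\eta(0)-\ell(v-1)\big)$. Together with (10), this yields
$$\eta(0)Nd_v-\ell(K-1)c_v=(N-1)a_v\eta(0)+\frac{a_v}K=\Big(\lambda\eta(0)+\frac1{NK}\Big)Na_v.$$
So the affine lower bound (12) passes through corners $s$ and $s+1$. Hence $C_{\rm lin}\ge\bar D$ on every segment, which proves Theorem 2(a). ∎

## 7. What remains open

Theorem 1 does not determine $C$ for all channels. In particular, the bounds (2) and (3) can differ when $\epsilon_1<1$ and two channels are intermediate. For long queries, we have not excluded a nonlinear gain within the factor of Theorem 2(b). We have also not treated long queries that depend on symbol values.
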